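\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=0.15em}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\Opt}{\textup{\textsc{opt}}}
\newcommand{\Zip}{\textup{\textsc{Zipper}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{Near-Linear Bounds for Time-Optimal \textit{k}-Server}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the time-optimal $k$-server problem, the servers move in parallel and a step costs the longest distance covered by one of them. Frei, Komm, Stocker, and Whittington showed that no deterministic algorithm is better than $(2k-1)$-competitive, while the known deterministic upper bounds are quadratic in $k$, even on the line. We give a deterministic $\cO(k\log^2k)$-competitive algorithm for every metric space. This determines the competitive ratio up to a factor of $\cO(\log^2k)$. We also raise the lower bound for randomized algorithms from $k+H_k-1$ to $(1+1/e)k-\cO(1)$.
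\end{abstract}

\section{Introduction}

The \emph{$k$-server problem} of Manasse et al.~\cite{MMS} asks an online algorithm to steer $k$ servers through a metric space so that each requested point is visited before the next one becomes known. There are two natural ways to charge for a step.

\begin{description}
\item[The distance model.] The algorithm pays the sum of the distances covered by its servers.
\item[The time model.] The algorithm pays only the largest of these distances, which is the duration of the step if all servers travel at once. This is the \emph{time-optimal $k$-server problem}.
\end{description}

An offline solution may become $k$ times cheaper in the time model. Any deterministic online algorithm already loses a factor of $k$ in the distance model. The main question about the time model is whether these two factors multiply. We show that they do not.

\subsection{Related Work}

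\paragraph*{The Distance Model.}
The deterministic competitive ratio is at least $k$~\cite{MMS}. Double coverage attains this bound on trees~\cite{CL}. Koutsoupias and Papadimitriou~\cite{KP} proved that the work function algorithm is $(2k-1)$-competitive on all metric spaces, and a recent preprint of Coester et al.~\cite{CKZ} improves this to $k$. For randomized algorithms, Bubeck et al.~\cite{BCR23} proved a lower bound of $\Omega(\log^2k)$, and a recent preprint of OpenAI~\cite{OAI} gives a matching upper bound.

\paragraph*{The Time Model.}
The model goes back to Fiat et al.~\cite{FRR}. Koutsoupias and Taylor~\cite{KT} noted that a ratio of $c$ for distance yields a ratio of $ck$ for time. With the two preprints above, this gives $k^2$ for deterministic and $\cO(k\log^2k)$ for randomized algorithms. They also proved an upper bound of $k(k+1)/2$ on trees, which has remained the best deterministic bound even for the line; see Schwede~\cite{Sch}, who studies a variant with cumulative requests.

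The work closest to ours is that of Frei et al.~\cite{FKSW}. They proved lower bounds of $k+1$ on the line, $2k-1$ on general metric spaces, and $k+H_k-1$ for randomized algorithms. They conjectured that $2k-1$ is tight and reported evidence for a subquadratic upper bound. They also suggested that the randomized ratios of the two models differ by exactly $k-1$.

\begin{table}[t]
\centering
\caption{Upper bounds (first two rows) and lower bounds (last two rows) in the time model.}
\label{tab}
\begin{tabular}{lccc}
\toprule
 & Line & General & Randomized\\
\midrule
Known & $k(k+1)/2$ \cite{KT} & $k^2$ \cite{CKZ,KT} & $\cO(k\log^2k)$ \cite{OAI,KT}\\
New & $\cO(k\log^2k)$ & $\cO(k\log^2k)$ & \\
\midrule
Known & $k+1$ \cite{FKSW} & $2k-1$ \cite{FKSW} & $k+H_k-1$ \cite{FKSW}\\
New & & & $(1+1/e)k-\cO(1)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contribution}

We prove two results; see Table~\ref{tab}. \textbf{(1)} There is a deterministic $\cO(k\log^2k)$-competitive algorithm on every metric space (Theorem~\ref{thm:upper}). Hence the lower bound of $2k-1$ is optimal up to a factor of $\cO(\log^2k)$, and the best known randomized guarantee can be had without randomness. \textbf{(2)} On suitable finite metric spaces, every randomized algorithm has a ratio of at least $(1+1/e)k-\cO(1)$ (Theorem~\ref{thm:lower}). Together with~\cite{OAI}, this refutes the suggested difference of $k-1$.

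The proofs are self-contained and use neither of the two preprints. We do not settle whether $2k-1$ is the exact deterministic ratio. Our constant is large, so the first result improves on $k^2$ only for large $k$.

Several ingredients have predecessors. Our rule for raising prices until a server becomes available follows double coverage~\cite{CL} and Young's greedy dual algorithm~\cite{You}. Prices that depend logarithmically on the amount of server mass are familiar from entropic regularization~\cite{BCLLM}. Trees that evolve with the input appear in~\cite{Lee,BCR22}. Shifting servers along a path in one step is used in~\cite{FKSW}, and our lower bound extends the three-layer construction of that paper.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $H_n=\sum_{i=1}^n1/i$, with $H_0=0$. A \emph{power of two} may have a negative exponent. A \emph{dyadic interval} has the form $(\beta,\beta+\sigma]$, where $\sigma$ is a power of two and $\beta$ is a multiple of $\sigma$. Two dyadic intervals are either disjoint or nested.

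\paragraph*{\boldmath The $k$-Server Problem.}
Let $(M,d)$ be a metric space. A \emph{configuration} is a multiset of $k$ points. An instance consists of an initial configuration $C_0$ and requests $r_1,r_2,\dots,r_n\in M$. A solution moves in step $i$ to a configuration containing $r_i$ and pays the largest distance covered by a server in that step. We denote the optimal cost by $\Opt$.

\paragraph*{Competitive Analysis.}
An online algorithm chooses step $i$ knowing only $r_1,\dots,r_i$. It is \emph{$c$-competitive} if its cost is at most $c\cdot\Opt$ plus a constant that does not depend on the requests. For a randomized algorithm we take the expected cost, with the instance fixed in advance.

\paragraph*{Parallel Shifts.}
Our algorithm exploits parallel movement in only one way.

\begin{observation}\label{obs:shift}
Let $q_0,\dots,q_m$ be points with consecutive distances at most $\delta$, and let all of them except $q_m$ be occupied. Then one server can be removed from $q_0$ and one added at $q_m$ at cost at most $\delta$. To do so, shorten the sequence until no point repeats and move a server from every $q_i$ to $q_{i+1}$.
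\end{observation}

After such a shift we rename the servers, as if only the one at $q_0$ had moved.

\section{Results}

Section~\ref{sec:upper} describes and analyzes the algorithm. Section~\ref{sec:lower} contains the lower bound.

\subsection{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $k\ge1$ and every metric space, there is a deterministic online algorithm for the time-optimal $k$-server problem whose cost is
\[\cO\bigl(k\log^2(k+1)\bigr)\cdot\bigl(\Opt+\diam C_0\bigr).\]
The hidden constant is absolute.
\end{theorem}

Until the end of the proof, we assume that we are given a bound $D>0$ on the diameter of the set of all initial server locations and requests.

We first outline the idea. The algorithm keeps a tree in which depth plays the role of time. Requests grow new leaves, and branches that come close in $M$ are zipped together. Every node has a clock, which acts as a price. A subtree gains a server when its clock is far enough ahead of its parent's, and it loses one when this lead becomes small. Three facts then give the theorem. Within a subtree of height $a$, a shift transfers a server at cost $\cO(a)$ (Lemma~\ref{lem:shift}). No clock exceeds $\cO(\Opt+D)$ (Lemma~\ref{lem:clock}). The transfers cost only $\cO(k\log^2k)$ per unit of clock time (Lemmas~\ref{lem:growth} and~\ref{lem:pot}).

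\paragraph*{The Data Structure.}
We fix
\[H=H_{k+1},\qquad \kappa=2^{-11},\qquad \eps=\frac{\kappa}{100H},\qquad \eta=\eps H,\qquad h(n)=\eps H_n.\]
Thus $0\le h(n)\le\eta<10^{-5}$ for $0\le n\le k+1$.

The algorithm stores a finite tree with root $o$ and positive edge lengths. We view edges as segments and call their elements \emph{positions}, to distinguish them from the points of $M$. The words \emph{above}, \emph{below}, and \emph{ancestor} allow equality. The \emph{depth} $\theta(x)$ of a position is its distance from $o$. Each node has a real \emph{clock} $c$, which we extend linearly along the edges. The \emph{height} of $x$ is $a(x)=c(x)-\theta(x)$.

A \emph{cone} $j=(p_j,\tau_j)$ has a center $p_j\in M$ and a tip $\tau_j>0$. Its \emph{ball at depth $\theta$} is $\{q\in M\mid d(q,p_j)\le\tau_j-\theta\}$. Two cones \emph{meet at depth $\theta$} if these balls intersect. Each position $x$ carries a set $K(x)$ of cones, which includes $K(y)$ for all $y$ below $x$. The \emph{region} $S(x)$ is the union of the balls at depth $\theta(x)$ of the cones in $K(x)$, except that $S(o)=M$. Consequently,
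\begin{equation}\label{eq:nest}
\text{if $y$ is below $x$, then $S(x)$ contains all points within distance $\theta(y)-\theta(x)$ of $S(y)$.}
\end{equation}
We also use the function
\[b(q)=\max\bigl(\{0\}\cup\{\tau_j-d(q,p_j)/2\mid j\text{ is a cone created so far}\}\bigr).\]
It is $\frac12$-Lipschitz and never decreases over time.

Some leaves are \emph{anchors}. An anchor $z$ has a center $p_z\in M$, a \emph{scale} $\ell_z$, and a \emph{current cone} $(p_z,\theta(z))\in K(z)$. It is \emph{dominated} if $b(p_z)>\theta(z)$. Each anchor holds one server, which stands at $p_z$. The only exception is at most one \emph{pending} anchor, which is centered at the current request and holds no server.

All other nodes are \emph{ordinary}. An ordinary node $v$ has a \emph{label} $\mu_v$. Labels and scales are powers of two. The servers not held by anchors are \emph{spares}, and each spare is assigned to an ordinary node. This assignment is bookkeeping: a spare that used to belong to an anchor still stands at its center, and we call that anchor's last cone the \emph{cone of the spare}. Every ordinary leaf holds a spare.

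For an edge $e$ from $v$ down to $u$, let $\lambda_e$ be its length, let $\Delta_e=c(u)-c(v)$, and let $N_e$ be the number of servers assigned to nodes below $u$. The following invariants will hold.
\begin{enumerate}[label=(I\arabic*)]
\item $0\le\Delta_e\le\lambda_eh(N_e+1)$ for every edge, and $\Delta_e=0$ for the edge of the pending anchor.
\item If $v$ is ordinary, then $\theta(v)$ is a multiple of $\mu_v$ and $a(v)\ge100\mu_v$. If $z$ is an anchor, then $\theta(z)$ is a multiple of $\ell_z$ and $a(z)\ge\ell_z$.
\end{enumerate}
Hence, on the way down, clocks increase at a rate between $0$ and $\eta$, and heights decrease at a rate between $1-\eta$ and $1$. All heights are positive, so no position below $x$ is deeper than $\theta(x)+2a(x)$.

Initially, the tree consists of $o$ alone, with $c(o)=D$, any label $\mu_o\le D/100$, and $k$ spares.

\paragraph*{The Algorithm.}
Let $U$ be a set of edges leading down from a node $v$, each of length at least $\delta$. To \emph{zip $U$ by $\delta$}, we identify the positions of equal depth in $(\theta(v),\theta(v)+\delta]$ on these edges and unite their cone sets. This yields one edge of length $\delta$ from $v$ to a new ordinary node $v'$. The clock of $v'$ is the largest clock among the positions identified to form it. Children of $v$ among these positions are \emph{absorbed}: their spares and children pass to $v'$. The remainders of the other edges of $U$ hang from $v'$.

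After every operation we \emph{tidy} the tree. From the top down, any node whose clock is less than its parent's receives the parent's clock. Any node other than $o$ with exactly one child and no spare is suppressed, and its two edges become one. Each position keeps its identity under all operations unless its edge is deleted.

The tree is maintained by four rules, of which we always use the first that applies.
\begin{enumerate}[label=(R\arabic*)]
\item \emph{Release} a dominated anchor $z$. If $z$ is pending, delete it and its edge. Otherwise, $z$ becomes an ordinary leaf with label $\ell_z/128$, and its server becomes a spare.
\item \emph{Refresh} an anchor $z$ with $a(z)\ge4\ell_z$. Extend its edge until its depth is the next larger multiple of $2\ell_z$, keep $c(z)$, and double $\ell_z$. Create the new current cone and add it to $K(x)$ for all $x$ above $z$.
\item \emph{Coarsen} an ordinary node $v$ with $a(v)>256\mu_v$, choosing one with the smallest label. If $\theta(v)$ is a multiple of $2\mu_v$, double $\mu_v$. Otherwise, \emph{push} $v$: zip all its downward edges by $\delta=\mu_v$, reassign its spares to $v'$, and add their cones to the cone sets along the new edge. If $v$ is a leaf, the new edge is simply appended, with $c(v')=c(v)$. The label of $v'$ is the maximum of $2\delta$ and the absorbed labels.
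\item \emph{Merge} if two distinct positions of equal depth have intersecting regions. Let $v$ be their lowest common ancestor, and zip the two edges from $v$ towards them by $\delta=\mu_v/2$. The label of $v'$ is the maximum of $\delta$ and the absorbed labels.
\end{enumerate}
The tree is \emph{normal} if no rule applies. In particular, distinct positions of equal depth then have disjoint regions. The root has depth $0$, so it is never pushed.

Suppose that there is a pending anchor. The \emph{request path} leads from $o$ to it. An edge $e$ whose lower end is ordinary is \emph{tight} if
\[
\Delta_e=\lambda_eh(N_e+1)\ \text{ and $e$ is on the request path,}\quad\text{or}\quad
\Delta_e\le\lambda_eh(N_e-1)\ \text{ and $e$ is not.}
\]
It is \emph{overtight} if the second condition holds with strict inequality. Tidying ensures $N_e\ge1$ for all edges except that of the pending anchor. Let $\cA$ be the set of nodes that can be reached from the parent of the pending anchor along tight edges.

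\begin{definition}[Algorithm \Zip]
An occupied request is ignored. Given an unoccupied request $r$, the algorithm repeats the following until $r$ is served. It applies (R1)--(R4) until the tree is normal, and then performs the first applicable step below.
\begin{enumerate}[label=(S\arabic*)]
\item \emph{Open} an anchor if none is pending. Let $x_r$ be the deepest position with $r\in S(x_r)$, and call $\alpha=a(x_r)$ the \emph{size} of the opening. Choose powers of two $\mu\in[\alpha/256,\alpha/128)$ and $\ell\in(\alpha/64,\alpha/32]$. Let $v$ be the deepest ancestor of $x_r$ whose depth is a multiple of $\mu$. If $v$ is not a node, make it an ordinary node with label $\mu$. Attach to $v$ a pending anchor $z$ with center $r$, scale $\ell$, and clock $c(v)$, at the multiple of $\ell$ for which $\ell\le a(z)<2\ell$. Create its cone and add it to $K(x)$ for all $x$ above $z$.
\item \emph{Move} if a node of $\cA$ holds a spare. Choose such a node $x$ closest to the pending anchor $z$, and reassign one of its spares to $z$. Carry this out in $M$ by a cheapest movement that replaces the location of the spare with $r$. Delete $x$ and its edge if $x$ is now an empty leaf.
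\item \emph{Raise} otherwise. If no edge within $\cA$ is overtight, let $\cB=\cA$. Otherwise, take such an edge with no other one below it, and let $\cB$ be the part of $\cA$ below it. Increase the clocks of $\cB$ at unit rate. An anchor whose parent is in $\cB$ rises too whenever the two clocks are equal. Stop as soon as a further edge becomes tight, the chosen edge ceases to be overtight, or some anchor $z$ reaches height $4\ell_z$.
\end{enumerate}
\end{definition}

Servers travel only in (S2), once for each unoccupied request. We show at the end that this step is always reached.

\paragraph*{The Shape of the Tree.}
A refresh replaces a cone with one that has the same center and a larger tip. A release affects only an anchor whose cone is exceeded by another in the definition of $b$. By induction and the triangle inequality,
\begin{equation}\label{eq:env}
\text{if $b(q)>0$, then $b(q)=\theta(z)-d(q,p_z)/2$ for some existing anchor $z$.}
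\end{equation}
The next two lemmas and the invariants are proved by a joint induction over the operations.

\begin{lemma}\label{lem:open}
Suppose that $z$ is opened for $r$ with size $\alpha$. Then $\theta(z)\ge\theta(x)+0.9\,a(x)$ for every position $x$ that had $r\in S(x)$. The opening increases $b(r)$ by at least $\max\{\alpha,d_r\}/4$, where $d_r>0$ is the distance from $r$ to the nearest server.
\end{lemma}

\begin{proof}
The tree is normal, so $x$ is above $x_r$. Therefore
\[\theta(z)>c(v)-2\ell\ge c(x_r)-\alpha/10=0.9\,c(x_r)+0.1\,\theta(x_r)\ge0.9\,c(x)+0.1\,\theta(x).\]
For the second statement, consider the moment before the opening. If $b(r)=0$, put $x=o$ and $s=0$. Otherwise, let $z'$ attain $b(r)$ in~\eqref{eq:env}, put $s=\min\{d(r,p_{z'}),\theta(z')\}$, and let $x$ lie at distance $s$ above $z'$. In both cases $r\in S(x)$, $b(r)\le\theta(x)+s/2$, and $a(x)\ge(1-\eta)s$. Hence $\theta(z)-b(r)\ge0.9\,a(x)-s/2\ge a(x)/3$. Finally, $a(x)\ge\alpha$, and $a(x)\ge(1-\eta)d_r$ because $x=o$ or $s\ge d_r$.
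\end{proof}

An anchor is refreshed only if it is not dominated. Together with Lemma~\ref{lem:open}, this shows that
\begin{equation}\label{eq:jump}
b(p_z)\le\theta(z)-\ell_z/2\quad\text{held just before the current cone of $z$ was created.}
\end{equation}

\begin{lemma}\label{lem:shape}
Let $z$ be an anchor that is not dominated, and let $\gamma_z=\theta(z)-\ell_z/8$.
\begin{enumerate}[label=(\roman*)]
\item No cone created for another anchor meets the current cone of $z$ at a depth greater than $\gamma_z$.
\item The parent of $z$ has depth at most $\gamma_z$. Positions on the edge of $z$ that are deeper than $\gamma_z$ carry only cones created for $z$.
\end{enumerate}
Moreover, all operations are well defined, no zip absorbs an anchor, and (I1) and (I2) hold. If none of (R1)--(R3) applies, every edge leading down from a node $v$ has length at least $\mu_v/2$.
\end{lemma}

\begin{proof}
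Write $\ell=\ell_z$ and $\tau=\theta(z)$.

(i) Suppose that $j$ is such a cone, and let $s=d(p_j,p_z)$. Then $\tau_j>\tau-\ell/8$ and $s<\tau_j-\tau+\ell/4$. As $z$ is not dominated, $\tau_j-\tau\le s/2$. Thus $s<\ell/2$ and $\tau_j<\tau+\ell/4$.

By~\eqref{eq:jump}, just before the current cone of $z$ was created, we had
\[b(p_j)\le\tau-\ell/2+s/2<\min\{\tau-\ell/4,\ \tau-s/2\}.\]
So $j$ did not exist yet. Any anchor then centered at $p_j$ became dominated and was never refreshed again. Hence the anchor of $j$ was opened later. At that moment, the position $x$ at distance $s$ above $z$ had $p_j\in S(x)$ and $a(x)\ge\ell+(1-\eta)s$. Lemma~\ref{lem:open} gives $\tau_j\ge\tau-s+0.9\,a(x)>\tau+\ell/4$, a contradiction.

(ii) This holds after $z$ is opened, by Lemma~\ref{lem:open}. It holds after a refresh because the new $\gamma_z$ exceeds the old tip. If another anchor is attached to the edge of $z$ deeper than $\gamma_z$, then $z$ becomes dominated by~(i).

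It remains to consider a zip at the parent $v$ of $z$ that involves the edge of $z$. Let $\lambda\ge\ell/8$ be the length of this edge. Since (R2) does not apply,
\begin{equation}\label{eq:mu}
\delta\le\mu_v\le a(v)/100\le(4\ell+\lambda)/100 .
\end{equation}
If $\lambda\ge\ell/4$, then $\delta\le\lambda/2\le\lambda-\ell/8$, as required. Otherwise $\mu_v\le\ell/16$, so $\gamma_z$ is a multiple of $2\mu_v$. We have $\theta(v)\ne\gamma_z$. For a push, this is because $\theta(v)$ is an odd multiple of $\mu_v$. For a merge, it follows from~(i) and the induction hypothesis, since the cones of $z$ are carried only by ancestors of $z$. Both depths are multiples of $\mu_v$, so $\theta(v)+\delta\le\gamma_z$.

Zips take place only when no anchor is dominated, so none is absorbed. In a normal tree, (ii) gives $S(z)=\{p_z\}$, so the node $v$ in (S1) is not an anchor.

We turn to the edge lengths. For edges of anchors, \eqref{eq:mu} gives $\lambda\ge\mu_v$. Let $u$ be an ordinary child of $v$. If their distance is less than $\mu_v/2$, then $\mu_u\le\mu_v/4$ by divisibility and $a(u)>99\mu_v>256\mu_u$, so (R3) applies. If $v$ is about to be pushed and their distance is less than $\mu_v$, then $\mu_u\le\mu_v/2$ and $a(u)>255\mu_v>256\mu_u$, contrary to the choice of $v$. Thus the edges to be zipped are long enough.

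For (I2), note that the clock of a node never decreases. A zip gives $a(v')\ge a(v)-\delta$, and $a(v')$ is at least the height of every absorbed node. For the other operations, (I2) is immediate.

For (I1), the new edge of a zip has the largest slope $\Delta_e/\lambda_e$ among the zipped edges and at least as many servers as each of them. The slopes below it do not increase, and tidying removes negative ones. Subdivision keeps slopes, suppression averages two slopes with the same $N_e$, and a refresh lowers a slope. Raising stops before (I1) is violated. A move decreases $N_e$ only on edges with slope at most $h(N_e-1)$.
\end{proof}

\paragraph*{The Cost of a Move.}
The \emph{top} of a move is the lowest common ancestor of the node $x$ and the anchor $z$ in (S2).

\begin{lemma}\label{lem:shift}
A move with top $v$ costs at most $10\,a(v)$.
\end{lemma}

\begin{proof}
Let $\hat c(x)$ be the largest clock of a leaf below a position $x$. By (I1) and the positivity of heights,
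\begin{equation}\label{eq:chat}
\hat c(x)-\theta(x)\le a(x)/(1-\eta).
\end{equation}
The value $\hat c(x)$ never decreases, because every deleted edge has $\Delta_e=0$: it is the edge of the pending anchor, or it is tight and off the request path with $N_e=1$.

Write $x_\beta$ for the ancestor of $x$ at depth $\beta$. We call $K(x)$ \emph{linked at depth $\beta$} if all its cones have tips at least $\beta$, and any two of them are joined by a chain of cones from $K(x_\beta)$ in which consecutive ones meet at depth $\beta$. This property passes to smaller $\beta\ge0$.

\medskip\noindent\textit{Claim.} For every $x\ne o$ there is a dyadic interval $(\beta,\beta+\sigma]$ containing $\theta(x)$ such that $K(x)$ is linked at depth $\beta$ and $\hat c(x)\ge\beta+2\sigma$.

\medskip
We check that the operations preserve this. In an opening or a refresh, every new position carries one cone and we choose a short interval. At every old position $x\ne o$ that receives the new cone, this cone meets one of $K(x)$ at depth $\theta(x)$, so the old interval still works.

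In a push of a node $u$, each new position has its cones in $K(u)$. We take the larger of the interval of $u$ and the dyadic interval $(\theta(u)-\delta,\theta(u)+\delta]$. They are nested, and the latter satisfies the condition on $\hat c$ since $a(u)>256\delta$.

In a merge at a node $u$, let $x$ arise from positions $x^1$ and $x^2$. By~\eqref{eq:nest}, they have ancestors $y^1,y^2$ of equal depth, strictly below $u$, whose regions intersect. We take the largest among the intervals of $y^1$ and $y^2$ and the dyadic interval $(\theta(u),\theta(u)+\delta]$. All three contain $\theta(y^1)$, so they are nested, and the largest contains $\theta(x)$. At its left end, $K(x)\subseteq K(y^1)\cup K(y^2)$ is linked. The condition on $\hat c$ holds since $\hat c(x)\ge\hat c(y^i)$ and $a(u)\ge200\delta$. This proves the claim.

\medskip
Now consider the move. If $v=o$, it costs at most $D\le a(o)$. Otherwise, $K(v)$ contains the cone of the spare and the cone of the pending anchor. Take the interval of $v$ from the claim and a chain joining these two cones. From $\hat c(v)\ge\beta+2\sigma$ and~\eqref{eq:chat} we get $\theta(v)-\beta\le\sigma\le a(v)/(1-\eta)$, and so $c(v)-\beta\le2.1\,a(v)$.

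Let $j$ be a cone of the chain. By~\eqref{eq:env}, there is an anchor $z_j$ with $d(p_j,p_{z_j})\le2(\theta(z_j)-\tau_j)$. Put $s=\theta(z_j)-\beta$. The ball of $j$ at depth $\beta$ lies within distance $2s$ of $p_{z_j}$. At depth $\max\{0,\beta-s\}$, the ancestors of $v$ and of $z_j$ both have $p_j$ in their regions. They are therefore the same position $y$, which is at most $2s$ above $z_j$. It follows that
\[\beta+s\le c(z_j)\le c(y)+2\eta s\le c(v)+2\eta s,\]
and hence $s\le2.2\,a(v)$. Thus the location of the spare, the centers $p_{z_j}$, and the request form a sequence with consecutive distances at most $9\,a(v)$. Each center is occupied or equals the request, so Observation~\ref{obs:shift} applies.
\end{proof}

\paragraph*{Bounding the Clocks.}
Fix any solution for the request sequence, starting in any configuration. While \Zip{} processes a request, let $Y$ be the configuration in which this solution serves it, and let $t$ be the cost of the solution up to and including that step. Intersections with $Y$ are counted with multiplicity.

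We need one more fact about anchors. A refresh adds at most twice the old scale to the depth. So if $z$ was opened with clock $c_0$, then
\begin{equation}\label{eq:age}
c(z)\le\theta(z)+4\ell_z\le c_0+6\ell_z\quad\text{throughout every raising step.}
\end{equation}

\begin{lemma}\label{lem:clock}
No clock exceeds $T=2(D+49t)$.
\end{lemma}

\begin{proof}
With $x_\theta$ denoting the ancestor of $x$ at depth $\theta$, define
\[g(x)=D+49t+\int_0^{\theta(x)}h\bigl(|Y\cap S(x_\theta)|\bigr)\,d\theta .\]
We show that $c(x)\le g(x)$ always holds. This suffices because $g(x)\le D+49t+\eta\,c(x)$.

Along every downward path, $g$ is nondecreasing and concave, so it is enough to check the nodes. Regions only grow. If the solution makes a step of cost $s$, then a server in $S(x_\theta)$ ends up in $S(x_{\theta-s})$ for $\theta\ge s$, by~\eqref{eq:nest}. The integral thus drops by at most $\eta s$. Therefore $g(x)$ never decreases, and it grows by at least $(49-\eta)s$ in such a step. Outside (S3), a node only receives a clock value that its own position or an ancestor already had. So only raising could violate $c\le g$.

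Let $f=g-c$, and suppose that $f$ is negative at some node at some moment of a raising step. An anchor that has risen has the clock of its parent, and hence no smaller value of $f$. So the minimum of $f$ is attained in $\cB$. Among the minimizers in $\cB$, let $v$ be farthest from the pending anchor. Then every ordinary neighbor $u$ of $v$ has $f(u)\ge f(v)$, and the inequality is strict if $u$ is farther from the pending anchor than $v$.

For a node $u$, let $n_u$ count the servers below $u$, plus one if the pending anchor is below $u$. As $v$ holds no spare, $n_v$ is the sum of $n_u$ over its children. For each child $u$, let $y_u$ be the maximum of $|Y\cap S(x)|$ over the positions $x\ne v$ on the edge to $u$. Regions of equal depth are disjoint, so $\sum_uy_u\le|Y\cap S(v)|$.

\medskip\noindent\textit{Case 1: Some child has $y_u\le n_u-1$.} Let $e$ be the edge to $u$. The child is not the pending anchor, because $Y$ contains the request.

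Suppose that $u$ is ordinary. Then $g(u)-g(v)\le\lambda_eh(n_u-1)$. If $e$ is on the request path, it is tight and $\Delta_e=\lambda_eh(n_u)$, so $f(u)<f(v)$. Otherwise, $e$ is not overtight, so $\Delta_e\ge\lambda_eh(n_u-1)$ and $f(u)\le f(v)$. Both contradict the choice of $v$.

Suppose that $u$ is an anchor. Then $y_u=0$, so all of $Y$ has distance at least $\lambda_e$ from $p_u$. The solution occupied $p_u$ when $u$ was opened, so it has paid at least $\lambda_e$ since then. Let $u$ have been attached at depth $\theta_0\le\theta(u)$ with clock $c_0$. At that time, the position that is now the ancestor of $v$ at depth $\min\{\theta(v),\theta_0\}$ had a clock, and thus a value of $g$, of at least $c_0-\eta\lambda_e$. Using $\lambda_e\ge\ell_u/8$ from Lemma~\ref{lem:shape} and then~\eqref{eq:age}, we obtain
\[g(v)\ge c_0+(49-2\eta)\lambda_e\ge c_0+6\ell_u\ge c(u)\ge c(v).\]
This contradicts $f(v)<0$.

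\medskip\noindent\textit{Case 2: All children have $y_u\ge n_u$.} Then $|Y\cap S(v)|\ge n_v$. Since $n_o=k+1$, we have $v\ne o$. Let $e$ be the edge from $v$ to its parent $u$, so that $g(v)-g(u)\ge\lambda_eh(n_v)$. If $e$ is on the request path, (I1) gives $\Delta_e\le\lambda_eh(n_v)$, and so $f(u)\le f(v)$. Otherwise, $e$ is tight, so $\Delta_e\le\lambda_eh(n_v-1)$ and $f(u)<f(v)$. Both again contradict the choice of $v$.
\end{proof}

Let $W$ be the sum of the sizes of all openings and the old scales of all refreshes so far. Summed over all anchors ever opened, the latest scales amount to at most $W$.

\begin{lemma}\label{lem:growth}
We have $W=\cO\bigl(k(D+t)\bigr)$.
\end{lemma}

\begin{proof}
The sum $\sum_{y\in Y}b(y)$ lies in $[0,kT]$. It decreases only when the solution moves, in total by at most $kt/2$. So its total increase due to new cones is $\cO(k(D+t))$. An opening of size $\alpha$ increases it by at least $\alpha/4$, by Lemma~\ref{lem:open}.

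Consider a refresh of $z$ with old scale $\ell$. Suppose that the solution has paid at most $\ell/2$ since $z$ was opened. Then some $y\in Y$ is within $\ell/2$ of $p_z$. The refresh raises $b(p_z)$ by at least $\ell$, and hence raises $b(y)$ by at least $\ell/2$.

Scales double, so the old scales of the remaining refreshes of $z$ sum to at most four times the cost paid by the solution while $z$ exists. At most $k$ anchors exist whenever the solution moves, so these refreshes contribute at most $4kt$ in total.
\end{proof}

\paragraph*{The Potential Function.}
Let $\varphi_N=2(H-H_N)$, and define $G$ by
\[G(0)=12H+\kappa H,\qquad G(1)=12H,\qquad G(N+1)-G(N)=(2-\kappa)(H-H_N)\quad(N\ge1).\]
The increments for $N\ge1$ are decreasing and at most $2H$. Therefore
\begin{equation}\label{eq:sub}
G(N+N')\le G(N)+G(N')-10H .
\end{equation}

Consider an edge $e$ leading down from $v$, with parameters $\lambda$, $\Delta$, and $N\ge1$. Its \emph{charge} is
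\[E_e=\max\Bigl\{0,\ \tfrac N\eps\bigl(\Delta-\lambda h(N-1)\bigr),\ \lambda+\tfrac{N+1}\eps\bigl(\Delta-\lambda h(N)\bigr)\Bigr\}.\]
This equals $0$, $\lambda$, and $2\lambda$ at the slopes $h(N-1)$, $h(N)$, and $h(N+1)$, respectively. It is homogeneous and subadditive in $(\lambda,\Delta)$. Let $\Sigma$ be the sum of $N_{e'}$ over all edges $e'$ leading down from $v$, and put
\[w(N,\Sigma)=H_\Sigma-H_N+\frac{\Sigma-N}{\Sigma}.\]
This weight increases with $\Sigma$ and satisfies $0\le w(N,\Sigma)\le\varphi_N-\varphi_\Sigma\le2H$. We set
\[\Phi_e=\lambda G(N)+\varphi_NE_e-w(N,\Sigma)\min\{E_e,\mu_v/2\},\]
and $\Phi_e=\lambda G(0)$ for the edge of the pending anchor. Note that
\begin{equation}\label{eq:rate}
\text{$\Phi_e$ grows with $E_e$ at a rate between $\varphi_\Sigma\ge0$ and $\varphi_N$.}
\end{equation}
The potential is
\[\Phi=\sum_e\Phi_e-24H\sum_{\text{servers}}(\text{depth of the node to which the server is assigned}).\]
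It is $0$ initially and always at least $-24HkT$.

\begin{lemma}\label{lem:pot}
The operations change $\Phi$ as follows.
\begin{enumerate}[label=(\roman*)]
\item Tidying, releasing, and doubling a label do not increase $\Phi$. A zip by $\delta$ decreases it by at least $\delta$.
\item An opening of size $\alpha$ adds $\cO(H\alpha)$. A refresh with old scale $\ell$ adds $\cO(H\ell)$.
\item While clocks are raised, $\Phi$ grows at a rate of at most $2H/\eps$ for each rising anchor.
\item A move to the anchor $z$ with top $v$ changes $\Phi$ by at most $200H\ell_z-2^{-22}a(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Raising a node to the clock of its parent leaves the charge above it at $0$ and does not increase the charges below it. When a node is suppressed, its lower edge has weight $0$, so subadditivity of the charge and~\eqref{eq:rate} apply. Releases and label doublings are immediate.

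Consider a zip at $v$ of $m$ edges that reassigns $s$ spares of $v$. We have $\mu_v\le2\delta$. Either $m\ge2$, or this is a push with $s\ge1$. If $m=0$, the change is $\delta(G(s)-24Hs)\le-12H\delta$.

Let $m\ge1$. By~\eqref{eq:sub}, the terms $\lambda G(N)$ change by at most $(-10H(m-1)+2Hs)\delta$. The depth term changes by $-24Hs\delta$. The charge of the new edge contributes at most $4H\delta$. The remainder of a zipped edge has no larger charge than that edge had, but we may lose its negative term, which costs at most $2H\delta$ per edge. For edges below absorbed nodes, the charge does not increase and neither the weight nor the label decreases. All other edges are unaffected. The total change is at most
\[(14-8m-22s)H\delta\le-2H\delta .\]

(ii) In an opening, $a(v)\le2\alpha$. Subdividing an edge at $v$ splits its length and charge additively. Only the negative term can change, by at most $2H$ times the charge of the lower part, which is $\cO(\alpha)$. The new edge has length at most $2\alpha$. A refresh lengthens one edge by at most $2\ell$ and does not increase its charge.

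(iii) Let $n$ be the number of servers below the highest node of $\cB$, and let $m$ be the number of rising anchors that hold a server. Edges within $\cB$ do not change. Consider an edge $e$ leading down out of $\cB$ to a node that is not rising and not pending. Its charge is positive and falls at a rate of at least $N_e/\eps$. By~\eqref{eq:rate}, $\Phi_e$ falls at a rate of at least $N_e\varphi_n/\eps$. As $\cB$ holds no spare, these edges have $n-m$ servers below them in total.

The edge above $\cB$, if any, is either overtight and keeps charge $0$, or it lies on the request path. In the latter case, its potential grows at a rate of at most $(n+1)\varphi_n/\eps$, and the pending anchor is rising. So the net rate is at most $\varphi_n/\eps\le2H/\eps$ times the number of rising anchors.

(iv) We reassign the server edge by edge, from $x$ up to $v$ and then down to $z$. For an edge $e$ on this route, let $n_e$ count the \emph{other} servers below it. We write $\mu$ for the label of its upper end; recall that $\lambda\ge\mu/2$ by Lemma~\ref{lem:shape}. We first leave out the depth term.

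\medskip\noindent\textit{Crossing upward.} Here $(N,\Sigma)$ becomes $(N-1,\Sigma-1)$. A sibling edge with $N'\ge1$ servers loses weight
\[\frac1\Sigma+\frac{N'}{\Sigma(\Sigma-1)}\le\frac{N'}{\Sigma-1}.\]
So the siblings together add at most $\frac\mu2\cdot\frac{\Sigma-N}{\Sigma-1}$, which we read as $0$ if $\Sigma=N$. If $N\ge2$, the charge of $e$ goes from $0$ to at most $\lambda$. By~\eqref{eq:rate}, $\Phi_e$ changes by at most $\kappa\lambda(H-H_{N-1})-\frac\mu2w(N-1,\Sigma-1)$. The second summand of this weight cancels the siblings' contribution, which leaves at most
\begin{equation}\label{eq:up}
\kappa\lambda(H-H_{n_e})-\tfrac\mu2\bigl(H_{\Sigma-1}-H_{n_e}\bigr).
\end{equation}
If $N=1$, the edge ends in the leaf $x$ and is deleted. The change is then at most $-12H\lambda+\mu/2$, which is below~\eqref{eq:up} by at least $\mu/2$.

\medskip\noindent\textit{Crossing downward.} Here $(N,\Sigma)$ becomes $(N+1,\Sigma+1)$, and the weights of the siblings increase. If $N\ge1$, the charge of $e$ drops from $2\lambda$ to $\lambda$, and its weight drops by at most $1/(N+1)$. The change is at most
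\begin{equation}\label{eq:down}
\lambda\Bigl(G(N+1)-G(N)-2\varphi_N+\varphi_{N+1}+\frac1{N+1}\Bigr)\le-\kappa\lambda(H-H_{n_e}).
\end{equation}
The right-hand side also bounds the change on the edge of $z$, by the choice of $G(0)$.

\medskip\noindent\textit{Summing along the route.} Let $n$ count the other servers below $v$. Let $e_1,\dots,e_m$ be the upward edges, listed from the top, with upper ends $v_1=v,\dots,v_m$. Put $n_0=n$, $n_i=n_{e_i}$, and $\rho_i=H_{n_{i-1}}-H_{n_i}\ge0$. By the choice of $x$, no $v_i$ holds a spare, so $\Sigma-1=n_{i-1}$ in~\eqref{eq:up}. Normality gives $\theta(x)-\theta(v_i)\le2a(v_i)\le512\mu_{v_i}$. Hence
\[\kappa\sum_i\lambda_{e_i}(H_n-H_{n_i})=\kappa\sum_i\bigl(\theta(x)-\theta(v_i)\bigr)\rho_i\le\frac14\sum_i\mu_{v_i}\rho_i .\]
Let $Q=\sum\lambda_e(H_n-H_{n_e})\ge0$, summed over the downward edges, and let $L=\theta(x)-\theta(z)$. Adding~\eqref{eq:up}, \eqref{eq:down}, and the depth term, we see that $\Phi$ changes by at most
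\[\bigl(24H+\kappa(H-H_n)\bigr)L-\kappa Q-\frac14\sum_i\mu_{v_i}\rho_i .\]

To bound $L$, we use tightness. The upward edges have slope at most $h(n_e)\le h(n)$, and the downward edges have slope at least $h(n_e)$. Thus $c(x)-c(z)\le h(n)L+\eps Q$. Since $L=c(x)-c(z)+a(z)-a(x)$ and $a(z)<4\ell_z$, this gives $L\le2\eps Q+8\ell_z-a(x)$. The coefficient of $L$ lies between $24H$ and $25H$, and $50H\eps=\kappa/2$. So the change is at most
\[200H\ell_z-24H\,a(x)-\frac\kappa2Q-\frac14\sum_i\mu_{v_i}\rho_i .\]

If $x=v$, the second term proves~(iv). Otherwise, let $e'$ be the first downward edge, so that $n_1+n_{e'}\le n$. If $n_1=0$, then $e_1$ is deleted, and we have the additional gain of $\mu_v/2$ noted after~\eqref{eq:up}. If $n_1\ge1$, one of $n_1$ and $n_{e'}$ is at most $n/2$. Then $\rho_1\ge1/2$ or $Q\ge\mu_v/4$. In every case we gain at least $\kappa\mu_v/8\ge2^{-22}a(v)$.
\end{proof}

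\paragraph*{Completing the Analysis.}
By~\eqref{eq:age}, raising steps advance the clock of an anchor by at most six times its latest scale in total. Hence parts~(ii) and~(iii) of Lemma~\ref{lem:pot}, together with the terms $200H\ell_z$ in part~(iv), contribute
\begin{equation}\label{eq:total}
\cO(HW/\eps)=\cO\bigl(kH^2(D+t)\bigr)
\end{equation}
to the potential, by Lemma~\ref{lem:growth}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first show that \Zip{} serves each request $r$ after finitely many operations. We apply the lemmas with any solution for the requests seen so far. Each opening raises $b(r)\le T$ by at least $d_r/4$, so there are finitely many openings. Scales double and are at most $T$, so there are finitely many refreshes and releases as well.

Consider a period without openings, refreshes, and releases. In it, the smallest label or scale of a leaf does not decrease. By (I2), all heights are thus bounded away from $0$. So are all labels, since a merge at $v$ creates a label of at least $a(v)/512$. By Lemma~\ref{lem:pot}(i), \eqref{eq:total}, and the lower bound on $\Phi$, there are finitely many zips. There are then finitely many label doublings, because labels are at most $T$. Each raising step ends, by Lemma~\ref{lem:clock}. It triggers a rule, or enlarges $\cA$, or reduces the number of overtight edges within $\cA$. So (S2) is reached.

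Since $\Phi$ starts at $0$ and is at least $-24HkT$, Lemma~\ref{lem:pot} and~\eqref{eq:total} bound the sum of the heights of the tops of all moves by $\cO(kH^2(D+t))$. By Lemma~\ref{lem:shift}, the same bound holds for the cost of \Zip.

Finally, we remove the assumption on $D$. At the first unoccupied request, let $D$ be twice the diameter of $C_0$ together with all requests seen, and start \Zip. Whenever a request makes this diameter exceed $D$, choose $D$ anew in the same way and restart from the current configuration. Our bound allows the compared solution to start anywhere, so we compare each run with the corresponding part of one optimal solution. These parts cost at most $\Opt$ in total. The values of $D$ grow at least geometrically. The last is at most $2(\diam C_0+2\,\Opt)$, because every request lies within distance $\Opt$ of a point of $C_0$. Summing over the runs proves the theorem.
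\end{proof}

\subsection{Lower Bounds for Randomized Algorithms}\label{sec:lower}

Each phase in the construction of Frei et al.~\cite{FKSW} begins with one \emph{hub}, a request that any of the offline servers could serve. We begin with $m$ hubs instead. The case $m=1$ of the following theorem is their bound of $k+H_k-1$.

\begin{theorem}\label{thm:lower}
Let $1\le m\le k$ and $\delta>0$. There is a finite metric space with all nonzero distances in $\{1,2\}$ on which no randomized algorithm has a competitive ratio below
\[k+m(H_k-H_m)-\delta .\]
For $m=\lceil k/e\rceil$ and $\delta\le1$, this is $(1+1/e)k-\cO(1)$.
\end{theorem}

\begin{proof}
\textit{Description of the metric space.}
Choose an integer $N\ge2k^2/\delta$. A point is a tuple $(i,B,s,j,x)$ consisting of a \emph{layer} $i\in\mathbb Z_3$, a \emph{block} $B\in[N]^k$, a \emph{slot} $s\in[k]$, an \emph{origin} $j\in\{0,\dots,k\}$, and a \emph{tag} $x\in[N]$. The points $(i+1,B,s,j,x)$ and $(i,B',s',j',x')$ have distance $1$ if $x'=B_{s'}$ and $j\in\{0,s'\}$. All other pairs of distinct points have distance $2$.

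\medskip\noindent\textit{Description of the distribution of instances.}
At the start of a phase, the offline servers occupy points $q_1,\dots,q_k$ of some layer $i$, where $q_s$ has slot $s$. We choose $C_0$ to be of this form. Let $B$ be the vector of their tags. The phase uses the points $p_s=(i+1,B,s,j_s,x_s)$ for $s\in[k]$. The tags $x_s$ are independent and uniform. We set $j_1=\dots=j_m=0$ and draw $j_{m+1},\dots,j_k$ uniformly from $[k]$ without replacement. Subphase $s$, for $s=1,\dots,k$, requests the list $p_1,\dots,p_{s-1}$ twice and then requests $p_s$.

\medskip\noindent\textit{Offline cost per phase.}
The offline solution moves $q_{j_s}$ to $p_s$ for all $s>m$ and, in the same step, the other $m$ servers to $p_1,\dots,p_m$. This costs $1$, serves the entire phase, and yields a valid start for the next one.

\medskip\noindent\textit{Online cost per phase.}
Fix a deterministic algorithm and a subphase $s$. Consider its configurations from the start of the subphase until just before $p_s$ is revealed. If none of them contains all of $p_1,\dots,p_{s-1}$, then the algorithm moves during each of the two lists and pays at least $2$.

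Otherwise, let $X$ be the first that does. The subphase then costs at least the distance from $p_s$ to $X$, and $X$ is determined before $p_s$ is revealed. We have $p_s\in X$ with probability at most $k/N$.

Now let $s>m$. A server of $X$ outside layer $i$ is within distance $1$ of $p_s$ for at most one value of the tag $x_s$. At most $k-s+1$ servers of $X$ are in layer $i$. Each of them is within distance $1$ of $p_s$ only if its slot equals $j_s$, which is uniform among $k-s+1+m$ values. So the distance from $p_s$ to $X$ is $2$ with probability at least
\[1-\frac{k-s+1}{k-s+1+m}-\frac kN=\frac m{k-s+1+m}-\frac kN .\]
Summing over $s$, the expected cost of the phase is at least
\[k+\sum_{s=m+1}^k\frac m{k-s+1+m}-\frac{2k^2}N\ge k+m(H_k-H_m)-\delta .\]

\medskip\noindent\textit{Applying Yao's principle.}
By averaging over the random choices of the algorithm~\cite{Yao}, the same bound holds for randomized algorithms. A $c$-competitive algorithm pays at most $cn+\cO(1)$ in expectation on $n$ phases. Letting $n$ tend to infinity proves the theorem.
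\end{proof}

\section{Conclusion}

The deterministic competitive ratio of the time-optimal $k$-server problem lies between $2k-1$ and $\cO(k\log^2k)$. The randomized ratio lies between $(1+1/e)k-\cO(1)$ and the same upper bound. It remains open whether either ratio is $\cO(k)$, and in particular whether the conjecture of Frei et al.~\cite{FKSW} holds.

Each logarithm in our bound has a clear source. One comes from fitting the $k$ harmonic prices $h(n)$ into a bounded range. The other comes from the weights $\varphi_N$, which account for the $\log k$ possible orders of magnitude of the number of servers in a subtree. Both are tied to the fact that \Zip{} transfers one server at a time. Transferring whole groups of servers in a single step seems the most promising way to remove them.

\end{document}
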